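\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand\m[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand\sm[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Torsion of $\Q$-curves in odd prime degree]{Torsion of $\Q$-curves over number fields of odd prime degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

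\begin{abstract}
We give a short proof of Novak's classification of the torsion subgroups of $\Q$-curves over number fields of degree $3$, $5$ and $7$. We show that if $K$ has odd prime degree, then the torsion subgroup of a non-CM $\Q$-curve over $K$ embeds in $A(K)$ for some elliptic curve $A/\Q$. The main tools are complex conjugation and the cyclotomic character. The reduction to curves over $\Q$ needs no classification of Galois images or of isogeny degrees, and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, the Mordell--Weil theorem shows that the torsion subgroup $E(K)_{\tors}$ is finite. Over $\Q$, the possibilities were found by Mazur.

\begin{theorem}[\cite{Mazur}]\label{mazur}
The torsion subgroups of elliptic curves over $\Q$ are exactly the $15$ groups
\begin{align*}
&\Z/n\Z && \text{for } n=1,\ldots,10,12,\\
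&\Z/2\Z\oplus\Z/2n\Z && \text{for } n=1,\ldots,4.
\end{align*}
\end{theorem}

We consider the same problem for a larger class of curves. We write $G_F$ for the absolute Galois group of a number field $F$.

\begin{definition}
An elliptic curve $E$ over a number field is a \emph{$\Q$-curve} if $E^\sigma$ is $\overline\Q$-isogenous to $E$ for every $\sigma\in G_\Q$.
\end{definition}

Building on work of Elkies \cite{Elkies}, Cremona and Najman described these curves in odd degree.

\begin{proposition}[{\cite[Theorem 2.7]{CN}}]\label{CN}
Over a number field $K$ of odd degree, the $K$-isogeny class of a non-CM $\Q$-curve contains a curve with rational $j$-invariant.
\end{proposition}

The simplest $\Q$-curves are base changes of curves over $\Q$. Their torsion in degrees $3$, $5$ and $7$ was determined by Najman, by Gonz\'alez-Jim\'enez, and by these two authors jointly.

\begin{theorem}[\cite{Najman,GJ,GJN}]\label{basechange}
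Let $p\in\{3,5,7\}$. As $A$ runs over the elliptic curves over $\Q$ and $K$ over the number fields of degree $p$, the groups $A(K)_{\tors}$ are exactly those of Theorem~\ref{mazur}, together with
\begin{align*}
&\Z/13\Z,\ \Z/14\Z,\ \Z/18\Z,\ \Z/21\Z,\ \Z/2\Z\oplus\Z/14\Z && \text{if } p=3,\\
&\Z/11\Z,\ \Z/25\Z && \text{if } p=5,\\
&\text{no further groups} && \text{if } p=7.
\end{align*}
\end{theorem}

Gu\v zvi\'c \cite{Guzvic} extended these lists to curves with rational $j$-invariant, and Novak extended them to all $\Q$-curves. Our aim is a simpler proof of Novak's result.

\begin{theorem}[{\cite[Theorems 1.9--1.11]{Novak}}]\label{main}
Let $K$ be a number field of degree $p\in\{3,5,7\}$ and let $E/K$ be a $\Q$-curve. Then $E(K)_{\tors}$ is one of the $20$, $17$ or $15$ groups, respectively, listed for $p$ in Theorem~\ref{basechange}.
\end{theorem}

We deduce it from the following statement, which holds in every odd prime degree and keeps the field fixed.

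\begin{theorem}\label{embed}
Let $K$ be a number field of odd prime degree and let $E/K$ be a non-CM $\Q$-curve. Then there is an elliptic curve $A/\Q$ such that $E(K)_{\tors}$ is isomorphic to a subgroup of $A(K)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Each list in Theorem~\ref{basechange} is closed under taking subgroups, so Theorem~\ref{embed} settles the non-CM case. For the CM case we quote, as Novak does, the result of Clark, Corn, Rice and Stankewicz \cite[Section 4]{CCRS}. In degree $p\in\{3,5,7\}$, the torsion subgroup of a CM curve is cyclic of order $1,2,3,4$ or $6$, or is $(\Z/2\Z)^2$, or is $\Z/9\Z$ or $\Z/14\Z$ with $p=3$, or is $\Z/11\Z$ with $p=5$. All of these are on the corresponding lists.
\end{proof}

\begin{remark}
The proof in \cite{Novak} excludes the unwanted groups one at a time. It uses the classification of all cubic torsion \cite{DEHMZ}, Gu\v zvi\'c's theorem, the classification of isogeny degrees in \cite{NovakIsog}, theorems on $2$-adic, $5$-adic and $7$-adic Galois images, and Magma calculations. We use none of these, nor the recent classification of all quintic torsion \cite{NajmanQuintic}. Besides textbook facts, the proof of Theorem~\ref{embed} needs only Theorem~\ref{mazur}, Proposition~\ref{CN} and the rational points of $y^2=x^3+27$. The separate result of \cite{Novak} on quadratic fields is not treated here.
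\end{remark}

\begin{remark}
Starting from Proposition~\ref{CN} and working with isogeny graphs follows \cite{CN,BN,Novak}. Our main step, Proposition~\ref{odd}, combines three classical devices: Katz's congruence for $\det(I-\rho)$ \cite{Katz}, Ribet's choice of a lattice \cite{Ribet}, and the use of an eigenbasis of complex conjugation as in Wiles's pseudo-representations \cite{Wiles}.
\end{remark}

Section~\ref{general} fixes notation and records two lemmas. In Section~\ref{oddprime} we move the odd part of the torsion to a curve over $\Q$, and prove Theorem~\ref{embed} except in one situation, which occurs only in degree $3$. Section~\ref{cubic} deals with that situation.

\section{General results}\label{general}

From now on $K$ has odd prime degree $p$, its Galois closure is $L$, and $E/K$ is a non-CM $\Q$-curve. We take $\overline\Q\subset\mathbb C$. After conjugating $K$ and $E$, we may assume that $K\subset\mathbb R$, so that complex conjugation $\tau$ lies in $G_K$. The only roots of unity in $K$ are $\pm1$, so the Weil pairing gives
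\[
E(K)_{\tors}\cong S\oplus\Z/m\Z,\qquad S \text{ a $2$-group},\quad m \text{ odd}.
\]

By Proposition~\ref{CN}, there are an elliptic curve $A/\Q$ and a character $\psi\colon G_K\to\{\pm1\}$ such that the quadratic twist $A^\psi$ is $K$-isogenous to $E$. We call any such $(A,\psi)$ a \emph{pair for $E$}. The curves $A$ and $A^\psi$ have the same $G_K$-stable subgroups.

When a prime $\ell$ is fixed, $\rho$ denotes the representation of $G_\Q$ on the $\ell$-adic Tate module of $A$, and $\chi=\det\rho$ is the cyclotomic character. The eigenvalues of $\rho(\tau)$ are $1$ and $-1$. A \emph{line} is a subgroup of order $\ell$ in $A[\ell]$.

The first lemma is standard; compare \cite{Katz} and \cite[Lemma 4.2]{BN}.

\begin{lemma}\label{invariants}
Let $(A,\psi)$ be a pair for $E$, and suppose that $E(K)$ has a point of prime power order $\ell^k>1$. Then
\[
\det\bigl(I-\psi(\sigma)\rho(\sigma)\bigr)\equiv0\pmod{\ell^k}\qquad\text{for all }\sigma\in G_K,
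\]
and the composition factors of the $G_K$-module $A[\ell]$ are $\psi$ and $\psi\chi$ modulo $\ell$.
\end{lemma}

\begin{proof}
In a suitable basis, $G_K$ acts on $E[\ell^k]$ by matrices $\sm{1&*\\0&\chi}$. The Tate modules of $E$ and $A^\psi$ are lattices in the same $\Q_\ell$-representation of $G_K$. They therefore have the same characteristic polynomials and, by Brauer--Nesbitt, the same composition factors modulo $\ell$.
\end{proof}

The second lemma rests on the familiar fact that a matrix preserving three lines is scalar, which is also used in the proof of \cite[Proposition 3.3]{CN}.

\begin{lemma}\label{scalar}
Let $C\subset A$ be a $G_K$-stable cyclic subgroup of order $\ell^n>1$, and suppose that the line $C[\ell]$ is not $G_\Q$-stable. Then:
\begin{enumerate}
\item[(a)] the stabilizer of $C[\ell]$ in $G_\Q$ is $G_K$;
\item[(b)] $G_L$ acts on $A[\ell^n]$ by scalars;
\item[(c)] if $\ell$ is odd, then $\chi(G_K)=\Z_\ell^\times$.
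\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $G_K$ has prime index in $G_\Q$. Hence $C[\ell]$ has $p\geq3$ conjugates, and we can choose three conjugates of $C$ that pairwise intersect trivially. They can be written as $\langle P\rangle$, $\langle Q\rangle$ and $\langle P+Q\rangle$ for a basis $P,Q$ of $A[\ell^n]$. All three are $G_L$-stable, which gives (b).

If $\ell$ is odd, then $\tau\in G_K$ is not scalar on $A[\ell]$, so $K\neq L$ by (b). A non-Galois field of prime degree meets every cyclotomic field in $\Q$, and (c) follows.
\end{proof}

\section{Torsion over number fields of odd prime degree}\label{oddprime}

\subsection{Eliminating the quadratic twist}

The next lemma takes the place of \cite[Proposition 3.3]{CN}, whose proof relies on classification results for mod $\ell$ images. In our setting it is enough to count an orbit.

\begin{lemma}\label{line}
Let $(A,\psi)$ be a pair for $E$ and let $\ell$ be a prime dividing $m$. Then $A[\ell]$ contains a $G_\Q$-stable line.
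\end{lemma}

\begin{proof}
By Lemma~\ref{invariants} there is a $G_K$-stable line $C$. Suppose it is not $G_\Q$-stable. By Lemma~\ref{scalar}, its $G_\Q$-orbit has $p$ elements, and there is $\sigma\in G_K$ such that $\chi(\sigma)$ generates $\F_\ell^\times$.

The eigenvalues of $\sigma$ on $A[\ell]$ are $\psi(\sigma)$ and $\psi(\sigma)\chi(\sigma)$, and their ratio has order $\ell-1$. Thus $\sigma$ fixes $C$ and one other line $C'$, and permutes the remaining $\ell-1$ lines in a single cycle. The $G_\Q$-orbit of $C$ is $\sigma$-stable and has odd size $p>1$, so it consists of all lines except $C'$. Hence $C'$ is $G_\Q$-stable.
\end{proof}

\begin{corollary}\label{untwist}
If $m>1$, then $E$ is $K$-isogenous to an elliptic curve defined over $\Q$.
\end{corollary}

\begin{proof}
Take a pair $(A,\psi)$ and a prime $\ell\mid m$. By Lemma~\ref{line}, the composition factors of $A[\ell]$ are characters of $G_\Q$. By Lemma~\ref{invariants}, one of them, say $\lambda$, restricts to $\psi$ on $G_K$. The group $\lambda(G_K)\subseteq\{\pm1\}$ has index $1$ or $p$ in $\lambda(G_\Q)$, so $\lambda^p$ takes values in $\{\pm1\}$. As $p$ is odd, $\lambda^p$ also restricts to $\psi$. The twist of $A$ by $\lambda^p$ is the required curve.
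\end{proof}

\subsection{Points of odd order}

\begin{proposition}\label{odd}
If $m>1$, then $E$ is $K$-isogenous to an elliptic curve $A/\Q$ such that $A(K)$ has a point of order $m$.
\end{proposition}

\begin{proof}
Start with a curve $A/\Q$ given by Corollary~\ref{untwist}, and let $\ell^k>1$ be a prime power dividing $m$ exactly. We show that $A(K)$ has a point of order $\ell^k$ after $A$ is changed by a $\Q$-isogeny of $\ell$-power degree. Such an isogeny preserves the torsion prime to $\ell$, so the primes dividing $m$ can be treated in turn.

\smallskip
\emph{Step 1: choice of $A$.} Take a basis $e_1,e_2$ of the Tate module in which
\[
\rho(\tau)=\m{1&0\\0&-1},\qquad\text{and write}\qquad
\rho(\sigma)=\m{a(\sigma)&b(\sigma)\\c(\sigma)&d(\sigma)}.
\]
The function $b$ is not identically zero on $G_\Q$. Otherwise the non-CM curve $A$ would have cyclic $\Q$-isogenies of unbounded degree, contrary to the finiteness of its $\Q$-isogeny class \cite[Corollary IX.6.2]{Silverman}. Let $\ell^s$ be the largest power of $\ell$ dividing all values of $b$. The lattice with basis $e_1,\ell^{-s}e_2$ is $G_\Q$-stable, so it is the Tate module of a curve $\ell^s$-isogenous to $A$ over $\Q$. Passing to this curve divides $b$ by $\ell^s$. So we may assume that
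\[
b(g)\text{ is a unit for some } g\in G_\Q.
\]
Let $P$ be the image of $e_1$ in $A[\ell^k]$. We will prove that $P\in A(K)$.

\smallskip
\emph{Step 2: the top left entry.} Expanding the determinants gives
\[
\det(I-\rho(\sigma))+\det(I-\rho(\tau\sigma))=2(1-a(\sigma)).
\]
Since $\tau\in G_K$, Lemma~\ref{invariants} yields
\begin{equation}\label{a}
a(\sigma)\equiv1\pmod{\ell^k}\qquad\text{for all }\sigma\in G_K.
\end{equation}
From $a(\sigma'\sigma)=a(\sigma')a(\sigma)+b(\sigma')c(\sigma)$ we get $b(\sigma')c(\sigma)\equiv0\pmod{\ell^k}$ for all $\sigma,\sigma'\in G_K$. If $b$ takes a unit value on $G_K$, then $c\equiv0\pmod{\ell^k}$ on $G_K$, and $P\in A(K)$.

We may therefore assume that $b\equiv0\pmod\ell$ on $G_K$. Then the line spanned by $e_2$ is $G_K$-stable but not $G_\Q$-stable, so Lemma~\ref{scalar} applies to it. The $G_\Q$-stable line of Lemma~\ref{line} is an eigenline of $\tau$, so it is spanned by $e_1$. Thus $c\equiv0\pmod\ell$ on $G_\Q$, and $G_K$ acts diagonally on $A[\ell]$. Let $U$ be the kernel of the action of $G_\Q$ on $A[\ell]$. It is normal in $G_\Q$, and $U\subseteq G_K$ by Lemma~\ref{scalar}(a).

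\smallskip
\emph{Step 3: $U$ fixes $P$.} This is clear for $k=1$, so let $k\geq2$. For $u\in U$ write
\[
\rho(u)=I+\m{x&y\\z&w},\qquad \rho(g)=\m{\alpha&\beta\\\gamma&\delta}.
\]
Here $y,z,w,\gamma$ are divisible by $\ell$, the entries $\beta,\delta$ are units, and $x\equiv0\pmod{\ell^k}$ by \eqref{a}. We have
\[
\chi(g)\bigl(a(gug^{-1})-1\bigr)=\delta(\alpha x+\beta z)-\gamma(\alpha y+\beta w).
\]
Applying \eqref{a} to $gug^{-1}\in U$, we obtain
\begin{equation}\label{conj}
\beta\delta z\equiv\gamma(\alpha y+\beta w)\pmod{\ell^k}.
\end{equation}
Replacing $u$ by $\tau u\tau$ changes the signs of $y$ and $z$ and preserves $w$. Adding the two instances of \eqref{conj} shows that $\gamma w\equiv0\pmod{\ell^k}$ for every $u\in U$.

By Lemma~\ref{scalar}(c) there is $\sigma\in G_K$ such that $\chi(\sigma)$ generates $(\Z/\ell^2\Z)^\times$. The element $u=\sigma^{\ell-1}$ lies in $U$, and for this element $1+w\equiv\chi(u)\not\equiv1\pmod{\ell^2}$. Hence $\gamma\equiv0\pmod{\ell^{k-1}}$. The right side of \eqref{conj} now vanishes modulo $\ell^k$ for every $u\in U$. So $z\equiv0\pmod{\ell^k}$, and $uP=P$.

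\smallskip
\emph{Step 4: $G_K$ fixes $P$.} Let $\sigma\in G_K$. Both $\sigma$ and $\tau$ act diagonally on $A[\ell]$, so $\sigma^{-1}\tau\sigma\tau$ lies in $U$ and fixes $P$. Since $\tau P=P$, this says that $\tau$ fixes $\sigma P$. The points of $A[\ell^k]$ fixed by $\tau$ are the multiples of $P$. Hence $\sigma P=a(\sigma)P=P$ by \eqref{a}.
\end{proof}

\subsection{Adding the $2$-primary torsion}

By Proposition~\ref{odd}, we can fix for the rest of the paper a pair $(A,\psi)$ for $E$ such that
\begin{equation}\label{pair}
A(K)\text{ has a point of order }m,\qquad\text{and }\psi=1\text{ if }m>1.
\end{equation}
If $S$ is trivial, this proves Theorem~\ref{embed}. So assume that $S$ is nontrivial. Then $A(K)$ has a point of order $2$, by Lemma~\ref{invariants}.

Let $D$ be the $2$-primary part of the kernel of a $K$-isogeny $A^\psi\to E$, and put $E_1=A^\psi/D$. The induced isogeny $E_1\to E$ has odd degree, so
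\[
S\cong E_1(K)[2^\infty].
\]

\begin{proposition}\label{rational2}
Theorem~\ref{embed} holds if $A(\Q)$ has a point of order $2$.
\end{proposition}

\begin{proof}
For every $n$, the image of $G_\Q$ in $\Aut(A[2^n])$ is a $2$-group. Since $p$ is odd, $G_K$ has the same image. Thus every $G_K$-stable subgroup of $A[2^n]$ is $G_\Q$-stable. In particular $A/D$ is defined over $\Q$. Replacing $A$ by $A/D$ preserves \eqref{pair}, so we may assume that $E_1=A^\psi$.

If $m>1$, then $\psi=1$, and $A(K)$ contains $S\oplus\Z/m\Z$. Now let $m=1$. If $2S=0$, then $S\cong A^\psi(K)[2]\cong A(K)[2]$. Otherwise $A$ has a cyclic subgroup of order $4$ on which $G_K$ acts by $\psi$. This subgroup is $G_\Q$-stable, so $\psi$ extends to a character $G_\Q\to(\Z/4\Z)^\times=\{\pm1\}$. Then $E_1=A^\psi$ is itself the base change of a curve over $\Q$, and $E_1(K)$ contains $S$.
\end{proof}

If $A(\Q)$ has no point of order $2$, then the cubic $f$ in a model $y^2=f(x)$ of $A$ is irreducible over $\Q$ and has a root in $K$. This forces $p=3$. Theorem~\ref{embed} is therefore proved for all $p\geq5$.

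\section{The remaining case over cubic number fields}\label{cubic}

We now assume that $A(\Q)$ has no point of order $2$. As we have just seen, $K$ is generated by a root of $f$, so $p=3$ and $L=\Q(A[2])$.

\subsection{The isogeny graph}

Let $\mathcal G$ be the graph whose vertices are the curves related to $A^\psi$ by $K$-isogenies of $2$-power degree, and whose edges are the $K$-isogenies of degree $2$. Since $A$ has no CM, $\mathcal G$ is a tree, and its paths of length $n$ correspond to cyclic $K$-isogenies of degree $2^n$.

The restrictions on $4$- and $8$-isogenies in the next proof also follow from \cite[Proposition 3.2]{NovakIsog}, which uses the classification of $2$-adic images \cite{RZB}. See \cite[Section 7]{BRW} for related results. Here they come from the determinant.

\begin{lemma}\label{star}
We have $\#S\leq4$. If $K=L$, then every other vertex of $\mathcal G$ is adjacent to $A^\psi$. If $K\neq L$ and $\#S=4$, then $i\in L$.
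\end{lemma}

\begin{proof}
Suppose some vertex has distance $n\in\{2,3\}$ from $A^\psi$. No line in $A[2]$ is $G_\Q$-stable, so $G_L$ acts on $A[2^n]$ by scalars, by Lemma~\ref{scalar}(b). Odd squares are $1$ modulo $8$, so these scalars have determinant $1$, and $\zeta_{2^n}\in L$. As $[L:\Q]$ divides $6$, we conclude that $n=2$ and $i\in L$.

If $K=L$, then $L$ is real, so $\mathcal G$ is a star centered at $A^\psi$. If $K\neq L$, then $A(K)$ has only one point of order $2$. Thus $A^\psi$ has a single neighbor, $\mathcal G$ is a star centered at that neighbor, and $i\in L$ as soon as $\mathcal G$ has a third vertex.

Write $S\cong\Z/2^r\Z\oplus\Z/2^s\Z$. The quotients of $E_1$ by the two summands are the ends of a path of length $r+s$ in $\mathcal G$. Hence $r+s\leq2$, and in case of equality $\mathcal G$ has at least three vertices.
\end{proof}

\subsection{Eliminating $\Z/4\Z$ over Galois cubic fields}

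\begin{lemma}\label{galois}
If $K=L$ and $\psi=1$, then $S\not\cong\Z/4\Z$.
\end{lemma}

\begin{proof}
Suppose that $S\cong\Z/4\Z$. Since $A[2]\subseteq A(K)$, the vertex $E_1$ is different from $A$, so it is adjacent to $A$ by Lemma~\ref{star}. Write $A$ as $y^2=(x-\theta_1)(x-\theta_2)(x-\theta_3)$ with conjugate $\theta_j\in K$, numbered so that $E_1\cong A/\langle(\theta_1,0)\rangle$. With $u=\theta_2-\theta_1$ and $v=\theta_3-\theta_1$, the usual formula \cite[Example III.4.5]{Silverman} gives
\[
E_1\colon\ y^2=x\bigl(x^2+2(u+v)x+(u-v)^2\bigr).
\]
The unique point of order $2$ in $E_1(K)$ is $(0,0)$, so it is twice a point $(x,y)\in E_1(K)$. By the duplication formula $x=\pm(u-v)$, and then $y^2$ equals $4u(u-v)^2$ or $4v(u-v)^2$. So $u$ or $v$ is a nonzero square in the totally real field $K$, and has positive trace. But $u$ and $v$ have trace zero.
\end{proof}

\subsection{Eliminating odd orders $m\geq5$ when $i\in L$}

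\begin{lemma}\label{nongalois}
If $i\in L$, then $m\leq3$.
\end{lemma}

\begin{proof}
Here $\Gal(L/\Q)$ is the symmetric group on three letters, and the largest abelian subextension of $L/\Q$ is $\Q(i)$. Let $P\in A(K)$ have order $m$. By the Weil pairing, the odd part of $A(L)_{\tors}$ is cyclic, so $G_\Q$ acts on it through an abelian quotient. Hence $\Q(P)\subseteq K\cap\Q(i)=\Q$. By Theorem~\ref{mazur}, it remains to exclude $m=5,7,9$.

Let $m\in\{5,7\}$. As $\Q(i)$ has class number one, the cyclic cubic extension $L/\Q(i)$ is totally ramified at some prime, lying over a rational prime $q$. We claim that $q\notin\{2,5,7\}$. For $q=2$ or $5$ the residue field is $\F_q$, and a tame inertia group of order $3$ cannot embed in $\F_q^\times$. The prime $7$ is inert in $\Q(i)$, so a Frobenius element at $7$ is a transposition. It would act on the tame inertia group of order $3$ by seventh powers, hence trivially, whereas a transposition does not commute with a $3$-cycle. This proves the claim.

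At an odd prime of good or multiplicative reduction, inertia acts on $A[2]$ through a group of order at most $2$. So $A$ has additive reduction at $q$. Then the prime-to-$q$ torsion of $A(\Q_q)$ embeds in the component group, which has order at most $4$ \cite[VII.2.1, VII.3.1, VII.6.1]{Silverman}. This contradicts the existence of $P$.

Let $m=9$, and put $B=A/\langle3P\rangle$, with Weierstrass invariants $c_4,c_6,\Delta\in\Q$. The images of $\langle P\rangle$ and $A[3]$ are two distinct $G_\Q$-stable lines in $B[3]$, so $[\Q(B[3]):\Q]$ divides $4$. The field $\Q(B[3])$ contains the cube roots of $\Delta$ \cite[\S5.3]{Serre}, so $\Delta$ is a cube. Also $\Q(B[2])=L$ has quadratic subfield $\Q(\sqrt\Delta)=\Q(i)$, so $-\Delta$ is a square. Thus $\Delta=-t^6$ with $t\in\Q^\times$. The relation $c_4^3-c_6^2=1728\Delta$ shows that $\bigl(c_4/(4t^2),\,c_6/(8t^3)\bigr)$ lies on
\[
y^2=x^3+27.
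\]
This curve has rank $0$, and its only affine rational point is $(-3,0)$ \cite[Table 1, class 144A]{Cremona}. So $c_6=0$, and $B$ has the model $y^2=x^3-27c_4x$. It then has a rational point of order $2$, which contradicts $[\Q(B[2]):\Q]=6$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{embed}]
By Lemma~\ref{star}, $S$ has order $2$ or $4$. If $\#S=2$, then $S\oplus\Z/m\Z$ embeds in $A(K)$. If $\#S=4$ and $m\leq3$, then $S\oplus\Z/m\Z$ is in the list of Theorem~\ref{mazur}, so it already occurs for an elliptic curve over $\Q$.

Finally, let $\#S=4$ and $m\geq5$, so that $\psi=1$. Lemmas~\ref{star} and~\ref{nongalois} force $K=L$, and Lemma~\ref{galois} gives $S\cong(\Z/2\Z)^2$. Since $A[2]\subseteq A(K)$, the group $S\oplus\Z/m\Z$ again embeds in $A(K)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} A.~Bourdon and F.~Najman, \emph{Sporadic points of odd degree on $X_1(N)$ coming from $\Q$-curves}, arXiv:2107.10909.

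\bibitem{BRW} A.~Bourdon, N.~Ryalls and L.~D.~Watson, \emph{Minimal torsion curves in geometric isogeny classes}, arXiv:2407.14322.

\bibitem{CCRS} P.~L.~Clark, P.~Corn, A.~Rice and J.~Stankewicz, \emph{Computation on elliptic curves with complex multiplication}, LMS J. Comput. Math. \textbf{17} (2014), 509--535.

\bibitem{Cremona} J.~E.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{CN} J.~E.~Cremona and F.~Najman, \emph{$\Q$-curves over odd degree number fields}, Res. Number Theory \textbf{7} (2021); arXiv:2004.10054.

\bibitem{DEHMZ} M.~Derickx, A.~Etropolski, M.~van Hoeij, J.~S.~Morrow and D.~Zureick-Brown, \emph{Sporadic cubic torsion}, Algebra Number Theory \textbf{15} (2021), 1837--1864.

\bibitem{Elkies} N.~D.~Elkies, \emph{On elliptic $K$-curves}, in: Modular curves and abelian varieties, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 81--91.

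\bibitem{GJ} E.~Gonz\'alez-Jim\'enez, \emph{Complete classification of the torsion structures of rational elliptic curves over quintic number fields}, J. Algebra \textbf{478} (2017), 484--505.

\bibitem{GJN} E.~Gonz\'alez-Jim\'enez and F.~Najman, \emph{Growth of torsion groups of elliptic curves upon base change}, Math. Comp. \textbf{89} (2020), 1457--1485.

\bibitem{Guzvic} T.~Gu\v zvi\'c, \emph{Torsion of elliptic curves with rational $j$-invariant defined over number fields of prime degree}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1912.04037.

\bibitem{Katz} N.~M.~Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{Mazur} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{Najman} F.~Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

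\bibitem{NajmanQuintic} F.~Najman, \emph{Classification of torsion of elliptic curves over quintic fields}, arXiv:2609.12846.

\bibitem{NovakIsog} I.~Novak, \emph{Degrees of isogenies over prime degree number fields of non-CM elliptic curves with rational $j$-invariant}, arXiv:2411.03062.

\bibitem{Novak} I.~Novak, \emph{Torsion of $\Q$-curves over number fields of small odd prime degree}, arXiv:2506.00753.

\bibitem{Ribet} K.~A.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem{RZB} J.~Rouse and D.~Zureick-Brown, \emph{Elliptic curves over $\Q$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015), Art.~12.

\bibitem{Serre} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Silverman} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

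\bibitem{Wiles} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\end{thebibliography}

\end{document}
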